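\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cLS}{c_{\rm LS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The sharp log-Sobolev stability constant]{A short proof of the attainment of the sharp stability constant in Beckner's log-Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Wang recently proved that the sharp stability constant in Beckner's conformal log-Sobolev inequality on $\mathbb S^n$, $n\ge2$, is attained. They also proved that it is the limit of the normalized fractional Sobolev stability constants as $s\to0^+$, and that Hersch-normalized fractional minimizers converge in $L^2$, along subsequences, to log-Sobolev minimizers. We give a short proof of all three statements by truncating functions at a fixed height. The proof needs no spatial localization, no Euler-Lagrange equation for the stability quotient and no $L^\infty$ estimate. It applies to almost minimizers as well, so it does not depend on the existence of fractional minimizers.
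\end{abstract}

\maketitle

\section{Introduction}

Brezis and Lieb \cite{BL} asked whether the sharp Sobolev inequality admits a remainder term measuring the distance to its optimizers. Bianchi and Egnell \cite{BE} showed that it does, and Chen, Frank and Weth \cite{CFW} extended their theorem to all fractional orders. Explicit lower bounds for the stability constants were found in \cite{DEFFL,CLT25}. This paper concerns the best stability constant at order zero, where the Sobolev inequality turns into Beckner's conformally invariant log-Sobolev inequality.

We work with real functions on $\Sn$. The norms $\|\cdot\|_q$ and the inner product refer to the uniform probability measure $\sigma$. For $0\le s<\frac n2$ and $\xi\in\R^{n+1}$ with $|\xi|<1$, put
\[
 p=p_s=\frac{2n}{n-2s},\qquad
 h_{\xi,s}(\omega)=\Big(\frac{\sqrt{1-|\xi|^2}}{1-\xi\cdot\omega}\Big)^{\frac{n-2s}2},\qquad
 \cM_s=\{ch_{\xi,s}:c\in\R,\ |\xi|<1\}.
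\]
We write $h_\xi=h_{\xi,0}$. Let $P_s$ and $\cH$ act on spherical harmonics of degree $\ell$ as multiplication by
\[
 \frac{\Gamma(\ell+\frac n2+s)\,\Gamma(\frac n2-s)}{\Gamma(\ell+\frac n2-s)\,\Gamma(\frac n2+s)}
 \qquad\text{and}\qquad
 \Lambda_\ell=\sum_{j=0}^{\ell-1}\frac2{n+2j},
\]
respectively. Set $Q_s(u)=\ip u{P_su}$ and $\cX=\{u\in L^2:\ip u{\cH u}<\infty\}$. The deficits are
\[
 D_s(u)=\frac{Q_s(u)-\|u\|_p^2}{2s}\quad(s>0),\qquad
 D_0(u)=\ip u{\cH u}-\frac1n\int u^2\log\frac{u^2}{\|u\|_2^2}\dd\sigma .
\]
The following sharp inequalities are due to Lieb \cite{Lieb} and Beckner \cite{B92,B93,B97}.

\begin{theoremA}
Let $n\ge1$. Then $D_s\ge0$ on $H^s(\Sn)$ for $0<s<\frac n2$, and $D_0\ge0$ on $\cX$. In each case the deficit vanishes exactly on $\cM_s$.
\end{theoremA}

Let $d_s(u)^2=\inf_{h\in\cM_s}Q_s(u-h)$, so that $d_0$ is the $L^2$ distance to $\cM_0$. The sharp stability constants are
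\[
 c_s=\inf_{u\in H^s\setminus\cM_s}\frac{D_s(u)}{d_s(u)^2}\quad(s>0),\qquad
 \cLS=\inf_{u\in\cX\setminus\cM_0}\frac{D_0(u)}{d_0(u)^2}.
\]
Chen, Lu and Tang \cite{CLT23,CLT25} obtained the following bounds.

\begin{theoremB}
For $n\ge2$ one has $0<\cLS<\frac2{n+2}$.
\end{theoremB}

K\"onig \cite{K23,K25} settled attainment at each positive order. He showed that compactness can fail only at a one-bubble level or a two-bubble level, and that $c_s$ lies below both.

\begin{theoremC}
For $n\ge2$ and $0<s<\frac n2$, the infimum $c_s$ is attained.
\end{theoremC}

Dovetta and Serra \cite{DS} carried out K\"onig's scheme for the Gaussian log-Sobolev inequality. For Beckner's inequality, the problem was solved by Chen and Wang \cite{CW}. Our purpose is to give a simpler proof of their two theorems, which we now state. The first is the two-bubble bound, written here on the sphere.

\begin{theorem}\label{thm:two}
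Let $n\ge1$, $\omega_0\in\Sn$, and $u_\lambda=h_{r\omega_0}+h_{-r\omega_0}$ with $r=\frac{1-\lambda}{1+\lambda}$. As $\lambda\to0^+$,
\[
 \frac{D_0(u_\lambda)}{d_0(u_\lambda)^2}
 =\frac{2\log2}n-\frac{\Gamma(n)}{\Gamma(\frac n2)^2}\,\lambda^{\frac n2}\log^2\frac1\lambda
 +O\Big(\lambda^{\frac n2}\log\frac1\lambda\Big).
\]
Hence $\cLS<\frac{2\log2}n$.
\end{theorem}

The second is the main theorem. Given $s_k\to0^+$, write $p_k=p_{s_k}$. We call a sequence $u_k\in H^{s_k}\setminus\cM_{s_k}$ \emph{almost minimizing} if
\[
 \|u_k\|_{p_k}=1\qquad\text{and}\qquad \frac{D_{s_k}(u_k)}{d_{s_k}(u_k)^2}-c_{s_k}\longrightarrow0 .
\]
By Hersch's lemma \cite{H,Lau}, conformal transformations bring any such sequence into the \emph{Hersch normalization} $\int\omega\,|u_k|^{p_k}\dd\sigma=0$.

\begin{theorem}\label{thm:main}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] The infimum $\cLS$ is attained in $\cX\setminus\cM_0$.
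\item[(ii)] $\lim_{s\to0^+}c_s=\cLS$.
\item[(iii)] Every Hersch-normalized almost minimizing sequence has a subsequence that converges strongly in $L^2(\Sn)$ to a minimizer for $\cLS$ of unit $L^2$ norm.
\end{enumerate}
\end{theorem}

In \cite{CW}, part (iii) is proved for exact minimizers. The difficulty is that the energy and the entropy have the same strength, so a bound on the deficit gives no bound in $\cX$. Chen and Wang overcome this by proving that the minimizers of Theorem C are uniformly bounded in $L^\infty$. To do so they use concentration-compactness on a cylinder with $o(s)$ errors, a sign-mixing estimate, a nonsmooth Euler-Lagrange equation, regularity theory and kernel estimates for $P_s^{-1}$.

We use none of these steps, and we do not prove an $L^\infty$ bound. Instead we cut a function at height $M$ and apply the definition of $c_s$ to both pieces. The bounded pieces are compact in $L^2$, which gives an almost everywhere limit $u$. A refined Sobolev inequality lets us arrange that $u\ne0$. The cut then yields a single differential inequality, \eqref{eq:key}, for the function $M\mapsto\int(|u|-M)_+^2\dd\sigma$. This inequality shows both that no mass is lost and that $u$ has finite entropy. The same cut at a small height handles functions close to $\cM_s$. Theorems B and C are not used.

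The inequality \eqref{eq:key} and its use are the main new point; the other ingredients have clear precedents. The two-threshold scheme is K\"onig's. Lemma \ref{lem:limsup}, the test function and first identity in the proof of Theorem \ref{thm:two}, and the use of the Hersch condition to prevent concentration at a point follow \cite{CW}. Cutting by height was used for local stability estimates by Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}, and for small $s$ by Chen, Lu and Tang \cite{CLT25}. Lemma \ref{lem:local} is a version of their argument with one cut and the sharp constant. Deducing integrability from an inequality for truncations is in the tradition of De Giorgi and Stampacchia \cite{St}. The sources of the refined Sobolev inequality are given before Lemma \ref{lem:nonvanishing}.

Section \ref{sec:prelim} collects basic formulas. Section \ref{sec:strict} proves the two strict upper bounds for $\cLS$. Section \ref{sec:trunc} contains three estimates that are uniform in $s$, and Section \ref{sec:proof} deduces Theorem \ref{thm:main} from them.

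\section{Preliminaries}\label{sec:prelim}

From now on $0\le s\le\frac1{20}$, so that $p\le\frac94$. The letter $C$ denotes constants that depend only on $n$, unless another dependence is indicated.

For a M\"obius transformation $\Phi$ of $\Sn$ with Jacobian $J_\Phi$, let $u_\Phi=J_\Phi^{1/p}\,u\circ\Phi$. This action preserves $\|\cdot\|_p$, $Q_s$, $D_s$ and $d_s$, and it permutes the functions $h_{\xi,s}$ transitively; see \cite{B93,B97,CFW}. We also recall that
\[
 g_{\xi,s}:=P_sh_{\xi,s}=h_\xi^{1+\frac{2s}n},\qquad Q_s(h_{\xi,s})=\|g_{\xi,s}\|_{p'}=1 .
\]
Orthogonal projection onto the line through $h_{\xi,s}$ and H\"older's inequality give
\begin{equation}\label{eq:dist}
 d_s(u)^2=Q_s(u)-m_s(u),\qquad m_s(u):=\sup_{|\xi|<1}\ip u{g_{\xi,s}}^2\le\|u\|_p^2 .
\end{equation}
As $|\xi|\to1$, the functions $g_{\xi,s}$ tend to zero in measure, and hence weakly in $L^{p'}$. So the supremum is attained, and $d_s(u)>0$ whenever $u\notin\cM_s$.

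Define
\[
 E_s(u)=b_s\iint\frac{(u(\omega)-u(\eta))^2}{|\omega-\eta|^{n+2s}}\dd\sigma(\omega)\dd\sigma(\eta),
 \qquad b_s=\frac{2^{n+2s-2}\,\Gamma(\frac n2)\Gamma(\frac n2-s)}{\Gamma(n)\Gamma(1-s)} .
\]
Beckner's integral formulas (see \cite{B97} and \cite[Section 2]{CLT25}) state that
\[
 Q_s(u)=\|u\|_2^2+2sE_s(u)\quad(s>0),\qquad \ip u{\cH u}=E_0(u).
\]
Since $|\omega-\eta|\le2$,
\begin{equation}\label{eq:compare}
 E_s\ge\theta_sE_0,\qquad\text{where }\theta_s=4^{-s}b_s/b_0\to1\text{ as }s\to0 .
\end{equation}
Since $\Lambda_\ell\to\infty$, a set on which $\|\cdot\|_2$ and $E_0$ are bounded is precompact in $L^2$.

Next put
\[
 F_s(t)=\frac{|t|^p-t^2}{2s}\quad(s>0),\qquad F_0(t)=\frac1nt^2\log t^2,\qquad
 I_s(u)=E_s(u)-\int F_s(u)\dd\sigma .
\]
Then, both for $s>0$ and for $s=0$,
\begin{equation}\label{eq:DI}
 D_s(u)=I_s(u)+F_s(\|u\|_p).
\end{equation}
As $s\to0$, we have $F_s\to F_0$ locally uniformly on $\R$, and
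\[
 F_s''(t)=\frac{p(p-1)|t|^{p-2}-2}{2s}\longrightarrow F_0''(t)=\frac{4\log|t|+6}n
\]
locally uniformly on $\R\setminus\{0\}$. The function $F_s''$ is even, increases on $(0,\infty)$, and satisfies
\begin{equation}\label{eq:F2}
 0\le F_s''(t)\le\frac{2\,t^{p-2}}{n-2s}\,(p+1+2\log t)\le Ct^{1/2}\qquad(t\ge1).
\end{equation}

We need one estimate on the shape of the bubbles.

\begin{lemma}\label{lem:bubble}
If $N=\|h_\xi\|_\infty$, then $N\ge1$ and $\|h_\xi\|_1\le CN^{-1}(1+\log N)$.
\end{lemma}

\begin{proof}
Write $\xi=r\omega_0$ with $0\le r<1$ and $\omega_0\in\Sn$. Then $N=(\frac{1+r}{1-r})^{n/4}$. Since $1-rt\ge\frac{1+r}2(1-t)$ for $|t|\le1$,
\[
 Nh_\xi(\omega)=\Big(\frac{1+r}{1-r\,\omega_0\cdot\omega}\Big)^{n/2}\le\min\Big\{N^2,\frac{2^n}{|\omega-\omega_0|^n}\Big\}.
\]
The integral of the right side is at most $C(1+\log N)$.
\end{proof}

Testing with smooth functions gives one half of Theorem \ref{thm:main}(ii).

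\begin{lemma}\label{lem:limsup}
$\limsup_{s\to0^+}c_s\le\cLS$.
\end{lemma}

\begin{proof}
Let $v\notin\cM_0$ be smooth. By \eqref{eq:DI} and dominated convergence, $D_s(v)\to D_0(v)$ and $Q_s(v)\to\|v\|_2^2$. The inequality $|x^{1+2s/n}-x|\le Cs(1+x^2)$ for $x\ge0$ gives $\|g_{\xi,s}-h_\xi\|_1\le Cs$ for all $\xi$. Hence $m_s(v)\to m_0(v)$, and $\limsup c_s\le D_0(v)/d_0(v)^2$.

Now let $u\in\cX\setminus\cM_0$, and let $v_j$ be the partial sums of its spherical harmonic expansion. Then $v_j\to u$ in $L^2$, $d_0(v_j)\to d_0(u)>0$ and $E_0(v_j)\le E_0(u)$. Since $F_0$ is bounded below, Fatou's lemma gives $\limsup D_0(v_j)\le D_0(u)$. Thus $\limsup c_s\le D_0(u)/d_0(u)^2$.
\end{proof}

\section{The strict two-bubble and one-bubble bounds}\label{sec:strict}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Write $h_\pm=h_{\pm r\omega_0}$, $u=h_++h_-$ and $\rho=\ip{h_+}{h_-}$, so that $\|u\|_2^2=2+2\rho$.

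We begin with the distance. If $\ip{h_+}{h_\xi}\ge\frac12$, then $h_\xi\le Ch_+$. Indeed, the conformal action reduces this to the case $h_+=1$, which follows from Lemma \ref{lem:bubble}. In that situation $\ip u{h_\xi}\le1+C\rho$. The same holds if $\ip{h_-}{h_\xi}\ge\frac12$, and in the remaining case $\ip u{h_\xi}\le1$. Since $\ip u{h_+}\ge1$, we obtain $m_0(u)=1+O(\rho)$, and so $d_0(u)^2=1+O(\rho)$.

The first variation in Theorem A gives $\cH h_\pm=\frac2nh_\pm\log h_\pm$. Therefore
\[
 nD_0(u)=(2+2\rho)\log(2+2\rho)-2\int u\,\big(u\log u-h_+\log h_+-h_-\log h_-\big)\dd\sigma .
\]
If $a\ge b$ are the values of $h_+$ and $h_-$ at a point, the integrand there equals
\[
 (a+b)^2\log\Big(1+\frac ba\Big)+(a+b)\,b\log\frac ab=ab\log\frac ab+O(ab).
\]
It follows that
\begin{equation}\label{eq:two}
 D_0(u)=\frac{2\log2}n-\frac2n\int h_+h_-\Big|\log\frac{h_+}{h_-}\Big|\dd\sigma+O(\rho).
\end{equation}

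Put $\lambda=e^{-2L}$, so that $r=\tanh L$, and substitute $\omega_0\cdot\omega=\tanh y$. With $\gamma_n=\Gamma(n)/\Gamma(\frac n2)^2$, the measure $\sigma$ becomes $2^{1-n}\gamma_n(\cosh y)^{-n}\dd y$, and $h_\pm=(\cosh y/\cosh(y\mp L))^{n/2}$. From $\cosh x=\frac12e^{|x|}(1+e^{-2|x|})$ we get
\begin{align*}
 h_+h_-\dd\sigma&=2\gamma_ne^{-nL}\big(\mathbf 1_{\{|y|\le L\}}+O(e^{-||y|-L|})\big)\dd y,\\
 |\log(h_+/h_-)|&=n\min\{|y|,L\}+O(1).
\end{align*}
Thus $\rho=O(Le^{-nL})$, and the integral in \eqref{eq:two} equals $2\gamma_ne^{-nL}(nL^2+O(L))$. Dividing \eqref{eq:two} by $d_0(u)^2$ finishes the proof.
\end{proof}

The one-bubble bound is part of Theorem B. We include its proof, which uses the test function of \cite{K23}. This is the only place where $n\ge2$ is needed.

\begin{lemma}\label{lem:one}
If $n\ge2$, then $\cLS<\frac2{n+2}$.
\end{lemma}

\begin{proof}
The function $\phi=\omega_1\omega_2+\omega_2\omega_3+\omega_3\omega_1$ is a spherical harmonic of degree two, and $\int\phi^3\dd\sigma=6\int\omega_1^2\omega_2^2\omega_3^2\dd\sigma>0$. We have $h_\xi=1+\frac n2\xi\cdot\omega+O(|\xi|^2)$ near $\xi=0$, and $h_\xi\rightharpoonup0$ as $|\xi|\to1$. Hence, for all $\xi$,
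\[
 \ip1{h_\xi}=1-\tfrac12\|h_\xi-1\|_2^2\le1-C^{-1}|\xi|^2,\qquad |\ip\phi{h_\xi}|\le C|\xi|^2 .
\]
For small $\eps>0$, the positive function $u=1+\eps\phi$ therefore has $m_0(u)=1$ and $d_0(u)^2=\eps^2\|\phi\|_2^2$. Since $nF_0(1+t)=2t+3t^2+\frac23t^3+O(t^4)$, formula \eqref{eq:DI} gives
\[
 D_0(u)=\Big(\Lambda_2-\frac2n\Big)\eps^2\|\phi\|_2^2-\frac{2\eps^3}{3n}\int\phi^3\dd\sigma+O(\eps^4).
\]
As $\Lambda_2-\frac2n=\frac2{n+2}$, the lemma follows.
\end{proof}

\section{Nonvanishing and truncation estimates}\label{sec:trunc}

In this section $s>0$ and $u\in H^s(\Sn)$. The first lemma rests on a refined Sobolev inequality of G\'erard-Meyer-Oru type \cite{GMO}. We prove it by the frequency cutoff argument of Chemin and Xu \cite{CX}, in a form close to Rumin's \cite{R}. See also \cite{Le}, and \cite{PWW} for a related argument on the circle as $s\to\frac12$. What matters here is that the constant in \eqref{eq:refined} is $1+O(s)$.

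\begin{lemma}\label{lem:nonvanishing}
For every $K>0$ there is $\kappa=\kappa(n,K)>0$ with the following property. If $\|u\|_p=1$ and $Q_s(u)\le1+Ks$, then $\|u_\Phi\|_1\ge\kappa$ for some M\"obius transformation $\Phi$.
\end{lemma}

\begin{proof}
Let $S:\Rn\to\Sn$ be the inverse stereographic projection, $J(x)=|\Sn|^{-1}(\frac2{1+|x|^2})^n$ and $f=J^{1/p}\,u\circ S$. Then $\int|f|^p\dd x=1$. By conformal covariance, $f\in\dot H^s(\Rn)$, and its unitary Fourier transform satisfies
\[
 \int_{\Rn}|\zeta|^{2s}|\hat f(\zeta)|^2\dd\zeta=\frac{\Gamma(\frac n2+s)}{\Gamma(\frac n2-s)}\,|\Sn|^{\frac{2s}n}\,Q_s(u)\le e^{(C+K)s}.
\]
Fix an even function $\chi\in C_c^\infty(\Rn;[0,1])$ equal to $1$ on the unit ball. Let $\varphi_r=r^n\varphi(r\,\cdot)$ be the convolution kernel of the multiplier $\chi(\zeta/r)$, and put
\[
 \beta=\sup_{r>0}r^{-n/p}\|\varphi_r*f\|_{L^\infty(\Rn)} .
\]
This number is positive, and it is finite by H\"older's inequality. Given $t>0$, choose $r$ with $t=\beta r^{n/p}$. Then $(|f|-t)_+\le|f-\varphi_r*f|$, so
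\[
 \int_{\Rn}(|f|-t)_+^2\dd x\le\int_{\{\beta|\zeta|^{n/p}>t\}}|\hat f(\zeta)|^2\dd\zeta .
\]
Multiply by $(p-2)t^{p-3}$ and integrate over $t>0$. Since $n(p-2)/p=2s$, the result is
\begin{equation}\label{eq:refined}
 \frac2{p(p-1)}\int_{\Rn}|f|^p\dd x\le\beta^{p-2}\int_{\Rn}|\zeta|^{2s}|\hat f(\zeta)|^2\dd\zeta .
\end{equation}
Hence $\beta^{p-2}\ge e^{-(C+K)s}$. As $p-2\ge4s/n$, we get $\beta\ge e^{-n(C+K)/4}$.

For $a\in\Rn$ and $r>0$, let $\Phi$ be the M\"obius transformation with $\Phi(S(x))=S(a+x/r)$. Since $\varphi$ is a Schwartz function, $|\varphi|J^{1/p}\le CJ$, and so
\[
 r^{-n/p}|\varphi_r*f(a)|=\Big|\int_{\Rn}\varphi\,J^{1/p}\,u_\Phi\circ S\dd x\Big|\le C\|u_\Phi\|_1 .
\]
Thus $\beta\le C\sup_\Phi\|u_\Phi\|_1$, which proves the lemma.
\end{proof}

By the \emph{cut of $u$ at height $M$} we mean the decomposition
\[
 u=v+w,\qquad v=\max\{-M,\min\{u,M\}\},\qquad |w|=(|u|-M)_+ .
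\]
Both $v$ and $w$ are nondecreasing functions of $u$, so $(v(\omega)-v(\eta))(w(\omega)-w(\eta))\ge0$. Therefore
\begin{equation}\label{eq:super}
 E_s(u)\ge E_s(v)+E_s(w).
\end{equation}
In particular $v,w\in H^s$. Note also that $vw=M|w|$.

\begin{lemma}\label{lem:cut}
Let $\|u\|_p=1$, and let $u=v+w$ be the cut at height $M\ge3$. Then
\begin{gather}
 D_s(u)\ge I_s(v)+I_s(w)-M\int_{\{|u|>M\}}|w|\,F_s''(u)\dd\sigma,\label{eq:cutD}\\
 m_s(v)+m_s(w)\le m_s(u)+\min\{\|v\|_p^2,\|w\|_p^2\}+CM^{1+16s}(\log M)\|w\|_1+\frac CM.\label{eq:cutm}
\end{gather}
\end{lemma}

\begin{proof}
For $y\ge0$,
\[
 F_s(M+y)-F_s(M)-F_s(y)=\int_0^M\!\!\int_0^yF_s''(t+t')\dd t\dd t'\le My\,F_s''(M+y).
\]
Together with \eqref{eq:super} and $D_s(u)=I_s(u)$, this proves \eqref{eq:cutD}.

For $g=g_{\xi,s}$, both $\ip vg^2$ and $\ip wg^2$ are at most $m_s(u)+2|\ip vg\ip wg|$. Hence
\[
 \max\{m_s(v),m_s(w)\}\le m_s(u)+2\sup_\xi|\ip v{g_{\xi,s}}\ip w{g_{\xi,s}}| .
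\]
The smaller of $m_s(v)$ and $m_s(w)$ is at most $\min\{\|v\|_p^2,\|w\|_p^2\}$. It remains to estimate the product. Let $N=\|h_\xi\|_\infty$, so that $g\le N^{2s/n}h_\xi$, and use Lemma \ref{lem:bubble}. If $N\le M^4$, the product is at most
\[
 M\|g\|_1\,\|g\|_\infty\|w\|_1\le CM^{1+16s}(\log M)\|w\|_1 .
\]
If $N>M^4$, then, since $|\ip wg|\le1$, it is at most $M\|g\|_1\le CMN^{-1/2}\le C/M$.
\end{proof}

A cut at a small height gives sharp local stability, uniformly in $s$.

\begin{lemma}\label{lem:local}
For every $0<\gamma<\frac2{n+2}$ there is $\eps\in(0,\frac1{20})$ such that $D_s(u)\ge\gamma\,d_s(u)^2$ whenever $0<s\le\eps$ and $d_s(u)^2\le\eps\,m_s(u)$.
\end{lemma}

\begin{proof}
We may assume $m_s(u)>0$. After a conformal transformation and multiplication by a constant, the supremum in \eqref{eq:dist} is attained at $\xi=0$, and $\int u\dd\sigma=1$. Write $u=1+z$. Then $z$ has mean zero, and differentiating $\ip u{g_{\xi,s}}$ at $\xi=0$ gives $\int\omega z\dd\sigma=0$. Moreover,
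\[
 \|z\|_p^2\le Q_s(z)=d_s(u)^2\le\eps .
\]
Put $V=(1+|z|)^{p-2}$. By the concavity of $t^{2/p}$ and Taylor's formula,
\[
 \|u\|_p^2\le1+\frac2p\int\big(|1+z|^p-1-pz\big)\dd\sigma\le1+(p-1)\int Vz^2\dd\sigma .
\]
Fix $\tau$ with $\gamma+\frac2n<\tau<\Lambda_2$. It suffices to prove that, for small $\eps$,
\begin{equation}\label{eq:claim}
 Q_s(z)\ge(1+2s\tau)\int Vz^2\dd\sigma .
\end{equation}
Indeed, since $Q_s(u)=1+Q_s(z)$, this gives, for small $s$,
\[
 D_s(u)\ge\frac1{2s}\Big(1-\frac{p-1}{1+2s\tau}\Big)Q_s(z)=\frac{\tau-\frac2{n-2s}}{1+2s\tau}\,Q_s(z)\ge\gamma\,d_s(u)^2 .
\]

Define $W$ by $1+2sW=(1+2s\tau)V$, so that \eqref{eq:claim} reads $E_s(z)\ge\int Wz^2\dd\sigma$. Since $V\le1+(p-2)|z|$, we have $W\le\tau+C|z|$. Let $z=v+w$ be the cut at a height $\delta\in(0,1)$. Using $|v|\le\delta$ and $2vw\le\delta v^2+\delta^{-1}w^2$, we find
\[
 W(z^2-w^2)\le(\tau+C\delta+C|w|)(v^2+2vw)\le(\tau+C_1\delta)v^2+C_1\delta^{-1}w^2
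\]
with $C_1=C_1(n)$. Fix $\delta$ so that $\nu:=\tau+C_1\delta<\Lambda_2$. Then take $\eps$ so small that $\theta_s\Lambda_2\ge\nu$ for $s\le\eps$.

The functions $v$ and $-w$ have the same projection onto the harmonics of degree at most one. So \eqref{eq:compare} gives $E_s(v)\ge\nu(\|v\|_2^2-\|w\|_2^2)$. With $K=\nu+C_1\delta^{-1}$, it follows from \eqref{eq:super} and $V\ge1$ that
\begin{align*}
 2s\Big(E_s(z)-\int Wz^2\dd\sigma\Big)&\ge2s\Big(E_s(w)-\int(W+K)w^2\dd\sigma\Big)\\
 &\ge Q_s(w)-e^{2s(\tau+K)}\int Vw^2\dd\sigma .
\end{align*}
Where $w\ne0$ we have $1+|z|\le2|z|/\delta$. By H\"older's inequality and Theorem A,
\[
 \int Vw^2\dd\sigma\le\Big(\int_{\{w\ne0\}}(1+|z|)^p\dd\sigma\Big)^{\frac{2s}n}\|w\|_p^2\le(8\delta^{-3}\eps)^{\frac{2s}n}\,Q_s(w).
\]
Thus \eqref{eq:claim} holds as soon as $8\delta^{-3}\eps\le e^{-n(\tau+K)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

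Let $s_k\to0^+$ be arbitrary, and let $(u_k)$ be any almost minimizing sequence. One exists by the definition of $c_{s_k}$. We abbreviate the subscript $s_k$ to $k$, and we pass to subsequences without relabeling.

By Lemma \ref{lem:limsup}, Theorem \ref{thm:two} and Lemma \ref{lem:one}, we may assume that
\begin{equation}\label{eq:c}
 c_k\to c,\qquad 0\le c\le\cLS<\min\Big\{\frac{2\log2}n,\frac2{n+2}\Big\},
\end{equation}
and also that $m_k(u_k)\to\mu\in[0,1]$. We have $Q_k(u_k)-1=2s_k(c+o(1))\,d_k(u_k)^2$ and $d_k(u_k)^2\le Q_k(u_k)$. Hence
\begin{equation}\label{eq:level}
 Q_k(u_k)=1+O(s_k),\qquad d_k(u_k)^2\to1-\mu,\qquad D_k(u_k)\to c(1-\mu).
\end{equation}
Lemma \ref{lem:local}, applied with $c<\gamma<\frac2{n+2}$, shows that $\mu<1$. By Lemma \ref{lem:nonvanishing}, there are M\"obius transformations $\Phi_k$ such that $U_k=(u_k)_{\Phi_k}$ satisfies $\|U_k\|_1\ge\kappa>0$. The quantities $\|\cdot\|_{p_k}$, $D_k$ and $m_k$ take the same values at $U_k$ as at $u_k$.

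\medskip
\noindent\emph{Step 1: an almost everywhere limit.}
For every $f\in H^{s_k}$ with $\|f\|_{p_k}\le1$, formulas \eqref{eq:DI} and \eqref{eq:dist}, the definition of $c_k$ and Theorem A give
\begin{equation}\label{eq:lower}
 I_k(f)\ge c_k\big(\|f\|_{p_k}^2-m_k(f)\big)-F_k(\|f\|_{p_k})\ge0 .
\end{equation}
Fix $M\ge3$, and let $U_k=v_k+w_k$ be the cut at height $M$. By \eqref{eq:F2}, the last term in \eqref{eq:cutD} is bounded by $CM\int|U_k|^{3/2}\dd\sigma\le CM$. Since $I_k(w_k)\ge0$ and $|v_k|\le M$, inequality \eqref{eq:cutD} shows that $E_k(v_k)$ is bounded. By \eqref{eq:compare}, the sequence $(v_k)$ is precompact in $L^2$.

Since $\|w_k\|_1\le\|U_k\|_2^2/M\le1/M$ and $M$ is arbitrary, $(U_k)$ is precompact in $L^1$. So we may assume that $U_k\to u$ in $L^1$ and almost everywhere. Then $\kappa\le\|u\|_2\le1$. For each $\xi$ we have $g_{\xi,s_k}\to h_\xi$ uniformly, and therefore
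\begin{equation}\label{eq:mu}
 m_0(u)\le\mu<1 .
\end{equation}

\medskip
\noindent\emph{Step 2: a differential inequality.}
For $M\ge3$, let $u=v+w$ be the cut at height $M$, and put
\[
 a(M)=\int(|u|-M)_+^2\dd\sigma,\qquad A=1-\|u\|_2^2+a(M),\qquad B=\|v\|_2^2 .
\]
The function $a$ is $C^1$ and decreases to zero, with $a'(M)=-2\|w\|_1$. Also $1-A-B=M|a'(M)|$.

Keep $M$ fixed and let $k\to\infty$. The sequence $|U_k|^{3/2}$ is bounded in $L^{4/3}$, so it is uniformly integrable. We have $0\le|U_k|^{p_k}-|w_k|^{p_k}\le p_kM|U_k|^{p_k-1}$. Using this and \eqref{eq:F2}, we obtain from Vitali's theorem that
\begin{gather}
 \|v_k\|_{p_k}^{p_k}\to B,\qquad \|w_k\|_{p_k}^{p_k}=1-\int\big(|U_k|^{p_k}-|w_k|^{p_k}\big)\dd\sigma\to A,\notag\\
 M\int_{\{|U_k|>M\}}|w_k|\,F_k''(U_k)\dd\sigma\to R(M):=\frac Mn\int_{\{|u|>M\}}|w|\,(4\log|u|+6)\dd\sigma.\label{eq:R}
\end{gather}
Now insert \eqref{eq:lower} for $v_k$ and $w_k$ into \eqref{eq:cutD}, and bound $m_k(v_k)+m_k(w_k)$ by \eqref{eq:cutm}. By \eqref{eq:level}, the limit of the resulting inequality is
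\begin{align*}
 c(1-\mu)\ge{}&c\Big(A+B-\mu-\min\{A,B\}-CM(\log M)\|w\|_1-\frac CM\Big)\\
 &+\frac1n\Big(A\log\frac1A+B\log\frac1B\Big)-R(M),
\end{align*}
where $x\log\frac1x$ is taken to be $0$ at $x=0$. On $\{|u|>M\}$ we have $\log|u|\le\log M+|w|/M$, so $R(M)\le CM(\log M)\|w\|_1+Ca(M)$. We conclude that, for all $M\ge3$,
\begin{equation}\label{eq:key}
 A\log\frac1A+B\log\frac1B\le nc\min\{A,B\}+C\Big(a(M)+M(\log M)|a'(M)|+\frac1M\Big).
\end{equation}

\medskip
\noindent\emph{Step 3: no mass is lost.}
The function $|a'|$ is integrable on $[3,\infty)$, and $1/(M\log M)$ is not. So $M(\log M)|a'(M)|\to0$ along some sequence $M\to\infty$. With $t=\|u\|_2^2$, inequality \eqref{eq:key} along this sequence yields
\[
 t\log\frac1t+(1-t)\log\frac1{1-t}\le nc\min\{t,1-t\}.
\]
By concavity, the left side is at least $(2\log2)\min\{t,1-t\}$. Since $nc<2\log2$ and $t>0$, we must have $t=1$. Now $U_k\to u$ almost everywhere and $\|U_k\|_2\le\|U_k\|_{p_k}=1=\|u\|_2$. By the lemmas of Fatou and Scheff\'e,
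\begin{equation}\label{eq:strong}
 U_k\to u\ \text{ in }L^2,\qquad |U_k|^{p_k}\to u^2\ \text{ in }L^1 .
\end{equation}

\medskip
\noindent\emph{Step 4: the limit is a minimizer.}
We now have $A=a(M)$, and $\log(1/a(M))\to\infty$ as $M\to\infty$. Since $B\le1$, inequality \eqref{eq:key} implies that $2a(M)\le M(\log M)|a'(M)|+1/M$ for all large $M$. Equivalently,
\[
 \big(a(M)\log^2M\big)'\le\frac{\log M}{M^2}.
\]
Thus $a(M)=O(\log^{-2}M)$, and Tonelli's theorem gives
\[
 \frac14\int u^2\log_+\frac{|u|}6\dd\sigma\le\int_3^\infty a(M)\,\frac{\mathrm dM}M<\infty .
\]
So $u$ has finite entropy. By dominated convergence, $R(M)\to0$ and $\int F_0(v)\dd\sigma\to\int F_0(u)\dd\sigma$ as $M\to\infty$.

Return to \eqref{eq:cutD}, drop the term $I_k(w_k)\ge0$, and let $k\to\infty$. By \eqref{eq:compare}, \eqref{eq:R} and Fatou's lemma,
\[
 E_0(v)-\int F_0(v)\dd\sigma-R(M)\le c(1-\mu).
\]
Let $M\to\infty$ and use Fatou's lemma again. In view of \eqref{eq:mu}, we find that $u\in\cX$ and
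\[
 D_0(u)\le c(1-\mu),\qquad d_0(u)^2=1-m_0(u)\ge1-\mu>0 .
\]
Hence $\cLS\le D_0(u)/d_0(u)^2\le c$. By \eqref{eq:c}, $c=\cLS$ and $u$ is a minimizer. This proves (i). We have also shown that every sequence $s_k\to0^+$ has a subsequence along which $c_{s_k}\to\cLS$. This proves (ii).

\medskip
\noindent\emph{Step 5: the Hersch normalization.}
Suppose now that the $u_k$ are Hersch-normalized. A change of variables gives
\begin{equation}\label{eq:hersch}
 \int\Phi_k(\omega)\,|U_k(\omega)|^{p_k}\dd\sigma(\omega)=0 .
\end{equation}
Every M\"obius transformation is a stereographic dilation composed on both sides with orthogonal maps. So a subsequence of $(\Phi_k)$ converges either smoothly to a M\"obius transformation, or almost everywhere to a constant $\omega_*\in\Sn$. In the second case, \eqref{eq:strong} and \eqref{eq:hersch} would give $\omega_*=0$, which is impossible.

Hence $\Psi_k=\Phi_k^{-1}$ converges smoothly to a M\"obius transformation $\Psi$. The operators $f\mapsto J_{\Psi_k}^{1/p_k}f\circ\Psi_k$ are uniformly bounded on $L^2$ and converge on continuous functions, so they converge strongly. By \eqref{eq:strong},
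\[
 u_k=J_{\Psi_k}^{1/p_k}\,U_k\circ\Psi_k\longrightarrow J_\Psi^{1/2}\,u\circ\Psi\qquad\text{in }L^2(\Sn).
\]
By conformal invariance, the limit is a minimizer for $\cLS$ of unit norm. This proves (iii). \qed

\end{document}
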